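\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\def\D{\mathsf{D}}
\def\K{\mathsf{K}}
\def\T{\mathsf{T}}
\def\sfL{\mathsf{L}}
\def\sfI{\mathsf{I}}
\def\one{\mathbf{1}}
\def\G{\mathit{\Gamma}}
\def\mcF{\mathcal{F}}
\def\mcW{\mathcal{W}}
\def\mcZ{\mathcal{Z}}
\def\fp{\mathfrak{p}}
\def\fq{\mathfrak{q}}
\def\fn{\mathfrak{n}}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Loc}{loc}
\DeclareMathOperator{\Kos}{Kos}

\title[Characterising the local-to-global principle]{A topological characterisation of the local-to-global principle}
\author{Claude}
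\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
We prove that a rigidly-compactly generated tensor triangulated category satisfies the local-to-global principle if and only if the Hochster dual of its spectrum is scattered. This is a special case of a topological criterion deciding exactly when a Rickard idempotent, or a compact object of a category with a tensor action, can be built from a prescribed family of local pieces. No model is needed and the spectrum is arbitrary. The criterion also gives the converse of Zou's theorem on weakly scattered spectra. Finally, we show that the Balmer--Favi support can fail to detect vanishing, even when every point of the spectrum is visible.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A theory of supports cuts the objects of a triangulated category into pieces indexed by the points of a space. The local-to-global principle, formulated by Benson, Iyengar, and Krause \cite{BIK}, says that the pieces can be put back together. When it holds, an object with empty support is zero and localising tensor ideals can be studied one point at a time. The usual sufficient conditions for it concern only the topology of the space, so it is natural to ask whether the category plays any role in deciding if the principle holds. We show that it plays none.

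To be precise, let $\T$ be a rigidly-compactly generated tensor triangulated category, let $X=\Spc\T^c$ be the spectrum of its compact objects \cite{Bal05}, and let $X^\vee$ be the Hochster dual of $X$. Each locally closed subset $W$ of $X^\vee$ has an associated tensor idempotent $\G_W\one$ \cite{BF}, and we call such subsets visible. If all points are visible, the local-to-global principle is the assertion that
\begin{displaymath}
\Loc^\otimes(A)=\Loc^\otimes(\G_x\one\otimes A \mid x\in X)\quad\text{for all } A\in\T.
\end{displaymath}

Stevenson \cite[Theorem~3.7]{Ste17} gave a sufficient condition in terms of dimension functions. For categories with a monoidal model he deduced the principle, in a strong form using no tensor products, when $X$ is noetherian and when $X$ carries the constructible topology and has Cantor--Bendixson rank. W.~Sanders \cite[Theorem~7.18]{San} observed that this method applies whenever $X^\vee$ is scattered; see also \cite[Theorem~4.8.9]{Ste26}. For the statement about tensor ideals, Barthel, Heard, and B.~Sanders \cite{BHS} removed the model in the noetherian case, and Zou \cite[Theorem~7.6]{Zou} proved a version for covers by visible subsets whenever $X^\vee$ is weakly scattered. In the other direction, the principle fails for absolutely flat rings which are not semi-artinian \cite{Ste14}. By base change to such rings, Balchin, G\'omez, and Stevenson \cite[Theorem~7.7]{BGS} recently proved that scatteredness is necessary when $\T$ is the derived category of a commutative ring. Their argument rests on the absolutely flat approximation of the ring.

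Our main result, Theorem~\ref{thm_main}, is a necessary and sufficient condition which applies to every $\T$ and every family $\mcW$ of visible subsets. For a visible subset $Y$ it says that
\begin{displaymath}
\G_Y\one\in\Loc^\otimes(\G_W\one\mid W\in\mcW)
\end{displaymath}
if and only if, in the dual topology, each non-empty closed subset of $Y$ has a non-empty relatively open subset lying in a member of $\mcW$. The theorem covers compact objects of any compactly generated category on which $\T$ acts. The main new ingredient is the obstruction to generation in Lemma~\ref{lem_obstruction}, which uses neither rings nor base change.

It follows that the local-to-global principle holds exactly when $X^\vee$ is scattered, and that it then holds in Stevenson's strong form without any model (Theorem~\ref{thm_scattered}). Likewise, Zou's version holds exactly when $X^\vee$ is weakly scattered (Theorem~\ref{thm_weak}). We also embed the lattice of congruences on the frame of Thomason subsets into the localising tensor ideals, and extend to every $\T$ the obstruction of \cite{BGS} to generation by residue fields.

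We end by considering the weaker assertion that only the zero object has empty support. The possibility that this always holds is raised in \cite{San} and, when all points are visible, in \cite[Section~6]{BCHS}. In Theorem~\ref{thm_example} we give a counterexample: a graded commutative ring with every point of its spectrum visible, and a non-zero complex over it with empty support. In particular, the compactness hypothesis in the main theorem cannot be dropped.

\section{Preliminaries}

We fix our conventions and record the facts about supports that will be used.

\subsection{Spectral spaces}
Let $X$ be a spectral space. A subset is \emph{Thomason} if it is a union of closed subsets whose complements are quasi-compact. The Thomason subsets are the open sets of another spectral space $X^\vee$ with the same points, the \emph{Hochster dual} \cite{Hoc}. We write $\mcZ(x)$ for the largest Thomason subset not containing $x$, so that $X\setminus\mcZ(x)$ is the closure of $x$ in $X^\vee$. The quasi-compact open subsets of $X$ and their complements generate the \emph{constructible topology}, and the resulting space is denoted by $X^{\mathrm{con}}$.

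From now on, \emph{topological terms refer to $X^\vee$ and its subspaces} unless we say otherwise.

\begin{defn}
A subset of $X$ is \emph{visible} if it has the form $V\setminus V'$ with $V$ and $V'$ Thomason. A point $x$ is visible if $\{x\}$ is.
\end{defn}

For points this is the terminology of \cite{Ste17}. In \cite{BHS,Zou} one says ``weakly visible'', and $X$ is called weakly noetherian if all of its points are visible.

\begin{defn}
A point $x$ of a space $C$ is \emph{weakly isolated} if it has an open neighbourhood contained in its closure. A space is \emph{scattered}, respectively \emph{weakly scattered}, if each of its non-empty closed subsets has an isolated, respectively weakly isolated, point.
\end{defn}

Being scattered is the same as having Cantor--Bendixson rank. If $X^\vee$ is scattered then every point $x$ is visible, since only $x$ can be isolated in the closure of $x$.

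\subsection{Tensor triangular geometry}
Throughout, $(\T,\otimes,\one)$ is a rigidly-compactly generated tensor triangulated category and $X=\Spc\T^c$. We write $a^\vee$ for the dual of $a\in\T^c$, and $\Loc(-)$ and $\Loc^\otimes(-)$ for the localising subcategory and the localising tensor ideal generated by a class of objects.

By \cite{Bal05} the subsets $\supp a$, for $a\in\T^c$, are the quasi-compact open subsets of $X^\vee$. The thick tensor ideals of $\T^c$ correspond bijectively to the Thomason subsets $V$, via $\T^c_V=\{a\mid\supp a\subseteq V\}$. For each $V$ there is a triangle
\begin{displaymath}
\G_V\one\longrightarrow\one\longrightarrow L_V\one\longrightarrow\Sigma\G_V\one,
\end{displaymath}
and tensoring with it gives the acyclisation and localisation with respect to the tensor ideal $\Loc(\T^c_V)$. By \cite[Theorem~5.18]{BF} we have
\begin{displaymath}
\G_V\one\otimes\G_{V'}\one\cong\G_{V\cap V'}\one\quad\text{and}\quad L_V\one\otimes L_{V'}\one\cong L_{V\cup V'}\one.
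\end{displaymath}
For a visible subset $W=V\setminus V'$ the \emph{Rickard idempotent} $\G_W\one=\G_V\one\otimes L_{V'}\one$ depends only on $W$, up to isomorphism \cite[Corollary~7.5]{BF}. Thus $\G_W\one\otimes\G_{W'}\one\cong\G_{W\cap W'}\one$ and $\G_\varnothing\one=0$.

We let $\K$ be a compactly generated triangulated category with an \emph{action} of $\T$ in the sense of \cite{Ste13}. This is a coherently associative and unital functor $*\colon\T\times\K\to\K$ which is exact and preserves coproducts in each variable. The basic example is $\K=\T$. For $a\in\T^c$ the functor $a*-$ preserves compact objects, as its right adjoint $a^\vee*-$ preserves coproducts. We abbreviate $\G_W\one*A$ to $\G_WA$ and $L_V\one*A$ to $L_VA$. For $W$ visible and $V$ Thomason there is a triangle
\begin{equation}\label{eq_triangle}
\G_{W\cap V}A\longrightarrow\G_WA\longrightarrow\G_{W\setminus V}A\longrightarrow\Sigma\G_{W\cap V}A.
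\end{equation}
For $a\in\T^c$ the objects $a$, $a^\vee\otimes a$, and $\G_{\supp a}\one$ generate the same localising tensor ideal, and so
\begin{equation}\label{eq_vanishing}
a*A=0\iff(a^\vee\otimes a)*A=0\iff\G_{\supp a}A=0.
\end{equation}
We will also use that a compact object in the localising subcategory generated by a set of compact objects lies in the thick subcategory generated by finitely many of them \cite[Lemma~2.2]{Nee92}.

\begin{defn}
Following \cite{San}, the \emph{support} of $A\in\K$ is
\begin{displaymath}
\supp A=\{x\in X\mid\G_WA\neq0\text{ for every visible }W\text{ containing }x\}.
\end{displaymath}
\end{defn}

A visible point $x$ lies in $\supp A$ if and only if $\G_xA\neq0$, so this extends the support of Balmer and Favi. On $\T^c$ it is the usual support \cite[Theorem~4.2]{San}; in particular $\supp\one=X$. For compact objects the support detects vanishing, in the following strong sense.

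\begin{lem}\label{lem_compact}
Let $m\in\K$ be compact and let $W$ be visible. Then $\G_Wm=0$ if and only if $W\cap\supp m=\varnothing$.
\end{lem}
\begin{proof}
One implication holds by definition. For the other, write $W=V\setminus V'$ and suppose $\G_Wm\neq0$. As $\G_V\one\in\Loc(\T^c_V)$, there is an $a\in\T^c_V$ such that the compact object $n=a*m$ satisfies $L_{V'}n\neq0$.

Consider the Thomason subsets $U\supseteq V'$ with $L_Un\neq0$. We claim that the union $U$ of a non-empty chain $(U_i)$ of these is again one. Otherwise $n\cong\G_Un$ lies in $\Loc(c*n\mid c\in\T^c_U)$, and so in the thick subcategory generated by finitely many $c*n$. The supports of these $c$ lie in a single $U_i$ by quasi-compactness, giving the contradiction $L_{U_i}n=0$. By Zorn's lemma we may thus choose a maximal such $U$.

Clearly $U\neq X$. If $U_1$ and $U_2$ are Thomason subsets strictly containing $U$, then $n\cong\G_{U_1}\G_{U_2}n$. So $L_{U_1\cap U_2}n=0$ and $U_1\cap U_2\neq U$. Hence $X\setminus U$ is irreducible, and $U=\mcZ(x)$ for its generic point $x$.

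Any visible subset containing $x$ contains $U'\setminus U$ for some Thomason subset $U'$ containing $x$. By maximality $L_{U'}L_Un=0$, so $\G_{U'\setminus U}n\cong L_Un\neq0$. Therefore $x\in\supp n\subseteq\supp m$. Finally $x\in V$ because $L_Vn=0$, and $x\notin V'$ because $V'\subseteq U$.
\end{proof}

\section{Exhausting families and the general criterion}

In this section we determine when a family of local pieces suffices to build a compact object. Covering the support is not enough, and the right condition is the following one.

\begin{defn}
A family $\mcW$ of visible subsets \emph{exhausts} a subset $S\subseteq X$ if, for every non-empty subset $C$ which is closed in $S$, there are a Thomason subset $V$ and a $W\in\mcW$ with
\begin{displaymath}
\varnothing\neq V\cap C\subseteq W.
\end{displaymath}
\end{defn}

For instance, the points of the Cantor set cover it but do not exhaust it.

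\begin{thm}\label{thm_main}
Let $\T$ be a rigidly-compactly generated tensor triangulated category acting on a compactly generated triangulated category $\K$. Let $m\in\K$ be compact, let $Y\subseteq\Spc\T^c$ be visible, and set $A=\G_Ym$. For any family $\mcW$ of visible subsets the following are equivalent:
\begin{itemize}
\item[(1)] $\mcW$ exhausts $Y\cap\supp m$;
\item[(2)] $A\in\Loc(\G_{W'}A\mid W'\text{ is visible and contained in a member of }\mcW)$;
\item[(3)] $A\in\Loc(\G_WB\mid W\in\mcW,\ B\in\K)$.
\end{itemize}
In particular, $\G_Y\one\in\Loc^\otimes(\G_W\one\mid W\in\mcW)$ if and only if $\mcW$ exhausts $Y$.
\end{thm}

If (1) holds we can peel off the support one open piece at a time, as in the inductions of \cite{Ste17,BHS,Zou,Bel}. If it fails, there is a closed subset $C$ in which every member of $\mcW$ is nowhere dense, and we need an analogue of the Baire category theorem. Each $\G_WB$ can be killed by tensoring with a compact object whose support still meets $C$. This cannot be done for all $W$ at once, but a single map out of $m$ sees only finitely many summands of a coproduct. We therefore kill maps rather than objects.

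The proof requires three lemmas. The first replaces the transfinite homotopy colimits of \cite{Ste17} by a countable Adams tower, a familiar device (cf.\ \cite{Chr}). This is why no model is needed.

\begin{lem}\label{lem_chain}
Let $V$ be the union of a non-empty chain $(V_i)_{i\in I}$ of Thomason subsets. Then $\G_V\one\in\Loc(\G_{V_i}\one\mid i\in I)$.
\end{lem}
\begin{proof}
Call this localising subcategory $\sfL$. Set $P=\coprod_i\G_{V_i}\one$, complete the natural map to a triangle $P\to\one\to Q\to\Sigma P$, and put $Q_n=Q^{\otimes n}\otimes\G_V\one$ for $n\geq0$. We obtain triangles
\begin{displaymath}
P\otimes Q_n\longrightarrow Q_n\longrightarrow Q_{n+1}\longrightarrow\Sigma(P\otimes Q_n).
\end{displaymath}
The tensor product of two generators of $\sfL$ is again a generator. So $\sfL$ is closed under tensoring with $P$, and hence with $Q$. Thus $P\otimes Q_n\cong P\otimes Q^{\otimes n}$ lies in $\sfL$.

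Any $c\in\T^c_V$ is supported in some $V_i$. Every map $c\to Q_n$ therefore factors through $\G_{V_i}Q_n$ and becomes zero in $Q_{n+1}$. The homotopy colimit of the sequence $(Q_n)$ thus lies in $\Loc(\T^c_V)$ and receives no non-zero map from $\T^c_V$, so it is zero.

The quotient functor $\T\to\T/\sfL$ preserves coproducts \cite[Corollary~3.2.11]{Nee01} and inverts every map of the sequence. Hence $Q_0=\G_V\one$ becomes isomorphic to the homotopy colimit in $\T/\sfL$, and so lies in $\sfL$.
\end{proof}

\begin{lem}\label{lem_build}
Let $A\in\K$ and $S\subseteq X$ be such that $\G_WA=0$ for every visible $W$ disjoint from $S$. If $\mcW$ exhausts $S$, then $A$ satisfies condition \textup{(2)} of the theorem.
\end{lem}
\begin{proof}
Let $\sfL$ be the localising subcategory in (2). By Lemma~\ref{lem_chain} and Zorn's lemma there is a maximal Thomason subset $U$ with $\G_UA\in\sfL$.

Suppose $S\setminus U$ is non-empty. Then there are a Thomason subset $V$ and a member $W=V_1\setminus V_2$ of $\mcW$, with $V_1$ and $V_2$ Thomason, such that $D=V\setminus U$ satisfies $\varnothing\neq D\cap S\subseteq W$. Both $D\setminus V_1$ and $D\cap V_1\cap V_2$ are disjoint from $S$, so two applications of \eqref{eq_triangle} give
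\begin{displaymath}
\G_DA\cong\G_{D\cap V_1}A\cong\G_{D\cap W}A\in\sfL.
\end{displaymath}
The triangle $\G_UA\to\G_{U\cup V}A\to\G_DA\to\Sigma\G_UA$ now contradicts the maximality of $U$. Hence $S\subseteq U$. It follows that $L_UA=0$ and $A\cong\G_UA\in\sfL$.
\end{proof}

For the converse we use weak rings, as in \cite{Bal20}. A \emph{weak ring} is an object $E\in\T$ with a map $\eta_E\colon\one\to E$ such that $E\otimes\eta_E$ is a split monomorphism. Examples are $L_V\one$ for $V$ Thomason and $a^\vee\otimes a$ for $a$ compact, and a tensor product of weak rings is a weak ring. If $\eta_E*B=0$ for some $B\in\K$ then $E*B=0$, since the split monomorphism $(E\otimes\eta_E)*B$ is zero.

\begin{defn}
Let $\mcF$ be a class of weak rings, closed under isomorphism. An object $B\in\K$ is \emph{$\mcF$-negligible} if for every $E\in\mcF$ there is a weak ring $F$ such that $F\otimes E\in\mcF$ and $(F\otimes E)*B=0$.
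\end{defn}

\begin{lem}\label{lem_obstruction}
Let $m\in\K$ be compact and suppose $E*m\neq0$ for all $E\in\mcF$. Then the localising subcategory generated by the $\mcF$-negligible objects contains none of the objects $E*m$ with $E\in\mcF$.
\end{lem}
\begin{proof}
Let $\sfL$ consist of those $B\in\K$ with the following property: for all $E\in\mcF$, $i\in\mathbb{Z}$, and $f\colon\Sigma^im\to E*B$, there is a weak ring $F$ with $F\otimes E\in\mcF$ such that the composite
\begin{displaymath}
f_F\colon\Sigma^im\xrightarrow{\ f\ }E*B\xrightarrow{\ (\eta_F\otimes E)*B\ }(F\otimes E)*B
\end{displaymath}
is zero. It contains the negligible objects and is closed under $\Sigma^{\pm1}$. We show that it is localising.

Let $B'\to B\to B''\to\Sigma B'$ be a triangle with $B',B''\in\sfL$, and let $f$ be as above. As $B''\in\sfL$, we can choose $F$, with $F\otimes E\in\mcF$, so that $f_F$ becomes zero in $(F\otimes E)*B''$. Then $f_F$ lifts to a map $g\colon\Sigma^im\to(F\otimes E)*B'$. As $B'\in\sfL$, there is an $F'$ with $F'\otimes F\otimes E\in\mcF$ and $g_{F'}=0$. Hence $f_{F'\otimes F}=0$ and $B\in\sfL$.

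In particular $\sfL$ is closed under finite sums. By compactness any map from $\Sigma^im$ to $E*\coprod_jB_j\cong\coprod_jE*B_j$ factors through a finite sum, so $\sfL$ is closed under all coproducts.

Suppose finally that $E\in\mcF$ and $E*m\in\sfL$. Taking $f=\eta_{E\otimes E}*m$ we find an $F$ with $F\otimes E\in\mcF$ and $\eta_{F\otimes E\otimes E}*m=0$. Then $(F\otimes E\otimes E)*m$ vanishes, and so does its summand $(F\otimes E)*m$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Set $S=Y\cap\supp m$. By Lemma~\ref{lem_compact} we have $\G_WA=0$ whenever $W$ is visible and disjoint from $S$. So (1) implies (2) by Lemma~\ref{lem_build}. As $\G_{W'}A\cong\G_W\G_{W'}A$ for $W'\subseteq W$, (2) implies (3).

Suppose (1) fails. Then there is a non-empty closed subset $C$ of $S$ such that no non-empty open subset of $C$ lies in a member of $\mcW$. Let $U$ be the largest Thomason subset disjoint from $C$. Write $Y=Y_1\setminus Y_2$ with $Y_1$ and $Y_2$ Thomason, so that $Y_2\subseteq U$. Let $\mcF$ consist of the weak rings isomorphic to some
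\begin{displaymath}
E_a=a^\vee\otimes a\otimes L_U\one,\quad\text{where }a\in\T^c_{Y_1}\text{ and }C\cap\supp a\neq\varnothing.
\end{displaymath}
This class is non-empty since $\varnothing\neq C\subseteq Y_1$. For such $a$ the subset $(\supp a)\setminus U$ meets $\supp m$, so $E_a*m\neq0$ by \eqref{eq_vanishing} and Lemma~\ref{lem_compact}. Moreover $E_a\otimes\G_Y\one\cong E_a$, so $E_a*A\cong E_a*m$.

We claim that $\G_WB$ is $\mcF$-negligible for all $W\in\mcW$ and $B\in\K$. Write $W=V_1\setminus V_2$ with $V_1$ and $V_2$ Thomason, fix $a$ as above, and consider the open subset $O=C\cap V_1\cap\supp a$ of $C$. If $O$ is empty then $V_1\cap\supp a\subseteq U$, and we put $b=\one$. Otherwise $O$ is not contained in $W$, so it contains a point $x\in V_2$, and we choose $b\in\T^c$ with $x\in\supp b\subseteq V_2$. In both cases
\begin{displaymath}
(b^\vee\otimes b)\otimes E_a\cong E_{b\otimes a}\in\mcF\quad\text{and}\quad(\supp(b\otimes a)\setminus U)\cap W=\varnothing.
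\end{displaymath}
So $E_{b\otimes a}*\G_WB=0$ by \eqref{eq_vanishing}, which proves the claim.

The localising subcategory in (3) is closed under the action of $\T$, because its class of generators is. If it contained $A$ it would contain $E_a*A\cong E_a*m$, contradicting Lemma~\ref{lem_obstruction}. Thus (3) implies (1). The last assertion is the case $\K=\T$ and $m=\one$.
\end{proof}

\section{Categories with scattered dual spectrum}

We now apply the criterion to the family of visible points. Compared with the results recalled in the introduction, the main content of the next theorem is that (1) is necessary for every $\T$. Note also that (2) involves neither a model nor a bound on the Cantor--Bendixson rank.

\begin{thm}\label{thm_scattered}
For a rigidly-compactly generated tensor triangulated category $\T$ with $X=\Spc\T^c$ the following are equivalent:
\begin{itemize}
\item[(1)] $X^\vee$ is scattered;
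\item[(2)] every point of $X$ is visible, and $A\in\Loc(\G_xA\mid x\in\supp A)$ for every object $A$ of every compactly generated category on which $\T$ acts;
\item[(3)] every point of $X$ is visible, and $\T$ satisfies the local-to-global principle;
\item[(4)] $\one\in\Loc^\otimes(\G_x\one\mid x\in X\text{ is visible})$.
\end{itemize}
In particular, whether the local-to-global principle holds depends only on the homeomorphism type of $X$.
\end{thm}
\begin{proof}
Let $\mcW$ be the family of visible singletons. An isolated point of a closed subset is visible, so $\mcW$ exhausts $X$ if and only if $X^\vee$ is scattered. Hence (4) implies (1) by Theorem~\ref{thm_main}. If (1) holds then all points are visible, and the same theorem gives $\one\in\Loc(\G_x\one\mid x\in X)$. Applying $-*A$ yields (2). That (2) implies (3) and (3) implies (4) is immediate.
\end{proof}

For example, if $X$ carries the constructible topology then $X=X^\vee$, so the existence of the Cantor--Bendixson rank in \cite[Theorem~5.6]{Ste17} is necessary. We also obtain a restriction on the spectra of categories which are stratified in the sense of \cite{BHS}.

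\begin{cor}
Suppose every point of $X$ is visible and localising tensor ideals of $\T$ are determined by their supports. Then $X^\vee$ is scattered.
\end{cor}
\begin{proof}
Both $\T$ and $\Loc^\otimes(\G_x\one\mid x\in X)$ have support $X$, so they are equal.
\end{proof}

The principle may hold for an action although it fails for $\T$. For compact objects this is again decided by topology.

\begin{thm}\label{thm_action}
Suppose every point of $X$ is visible, and let $m$ be a compact object of a compactly generated category $\K$ on which $\T$ acts. The following are equivalent:
\begin{itemize}
\item[(1)] $\supp m$ is a scattered subspace of $X^\vee$;
\item[(2)] $m\in\Loc(\G_xm\mid x\in X)$;
\item[(3)] $m\in\Loc(\G_xB\mid x\in X,\ B\in\K)$.
\end{itemize}
Thus the $\G_xB$ generate $\K$ if and only if all compact objects have scattered support. If $\K=\Loc(a*m\mid a\in\T^c)$, the conditions are also equivalent to:
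\begin{itemize}
\item[(4)] $A\in\Loc(\G_xA\mid x\in X)$ for all $A\in\K$.
\end{itemize}
\end{thm}
\begin{proof}
The singletons exhaust a subset if and only if it is scattered, so (1), (2), and (3) are equivalent by Theorem~\ref{thm_main}. If the $a*m$ generate $\K$, then $\G_Wm=0$ implies $\G_WA=0$ for all $A$. In this case (1) implies (4), by Lemma~\ref{lem_compact} and Lemma~\ref{lem_build} with $S=\supp m$. Clearly (4) implies (2).
\end{proof}

\section{Categories with arbitrary spectrum}

When some points are not visible one can still ask for a local-to-global principle with respect to covers. Condition (3) below is the definition in \cite[Definition~7.1]{Zou}, and the implication from (1) to (3) is \cite[Theorem~7.6]{Zou}.

\begin{thm}\label{thm_weak}
For a rigidly-compactly generated tensor triangulated category $\T$ with $X=\Spc\T^c$ the following are equivalent:
\begin{itemize}
\item[(1)] $X^\vee$ is weakly scattered;
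\item[(2)] every cover of $X$ by visible subsets exhausts $X$;
\item[(3)] for every cover $\mcW$ of $X$ by visible subsets and every $A\in\T$ we have $\Loc^\otimes(A)=\Loc^\otimes(\G_WA\mid W\in\mcW)$.
\end{itemize}
\end{thm}
\begin{proof}
It suffices to test (3) on $A=\one$, so (2) and (3) are equivalent by Theorem~\ref{thm_main}.

Assume (1), and let $\mcW$ be a cover and $C$ a non-empty closed subset. Choose a point $x$ and a Thomason subset $V$ with $x\in V\cap C\subseteq\overline{\{x\}}$. Choose a member $V_1\setminus V_2$ of $\mcW$ containing $x$, with $V_1$ and $V_2$ Thomason. As $V_2$ is disjoint from $\overline{\{x\}}$ we have $x\in V\cap V_1\cap C\subseteq V_1\setminus V_2$, which proves (2).

Assume (2), and let $C$ be a non-empty closed subset. Cover $X$ by $X\setminus C$ and the closures of the points of $C$. We obtain $x\in C$ and a Thomason subset $V$ with $\varnothing\neq V\cap C\subseteq\overline{\{x\}}$. An open set meeting $\overline{\{x\}}$ contains $x$, so $x$ is weakly isolated in $C$.
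\end{proof}

The criterion also produces localising tensor ideals when the principle fails. A \emph{congruence} on the frame of Thomason subsets is an equivalence relation compatible with finite intersections and arbitrary unions. The congruences form the assembly of this frame, which was brought into support theory in \cite{San}. For a congruence $\theta$ we set
\begin{displaymath}
\sfI(\theta)=\Loc^\otimes(\G_{V\setminus U}\one\mid U\mathrel{\theta}V).
\end{displaymath}

\begin{cor}
For congruences $\theta$ and $\theta'$ we have $\theta\subseteq\theta'$ if and only if $\sfI(\theta)\subseteq\sfI(\theta')$. Thus the assembly embeds, as a partially ordered set, in the localising tensor ideals of $\T$.
\end{cor}
\begin{proof}
A congruence is determined by the pairs $U\subseteq V$ that it relates. So it suffices to show, for $U\subseteq V$, that $\G_{V\setminus U}\one\in\sfI(\theta)$ implies $U\mathrel{\theta}V$. Let $U'$ be the largest Thomason subset of $V$ which is congruent to $U$, and suppose $U'\neq V$. Then $V\setminus U'$ is non-empty and closed in $V\setminus U$. By Theorem~\ref{thm_main} there are Thomason subsets $V_0\subseteq V$ and $V_1\mathrel{\theta}V_2$ with $\varnothing\neq V_0\setminus U'\subseteq V_1\setminus V_2$. But then $U'\cup V_0=U'\cup(V_0\cap V_1)$ is congruent to $U'\cup(V_0\cap V_2)=U'$, contradicting the choice of $U'$.
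\end{proof}

Lemma~\ref{lem_obstruction} applies to objects other than Rickard idempotents. Say that $B\in\T$ is \emph{concentrated at} $x\in X$ if, for all $c\in\T^c$, we have $c\otimes B=0$ when $x\notin\supp c$ and $L_{\supp c}B=0$ when $x\in\supp c$. The residue fields of a commutative ring are examples in its derived category, so the next result extends \cite[Theorem~5.3]{BGS}.

\begin{prop}
If $\T$ is generated as a localising tensor ideal by objects each concentrated at some point, then $X^{\mathrm{con}}$ is scattered.
\end{prop}
\begin{proof}
Suppose $C$ is a non-empty subspace of $X^{\mathrm{con}}$ with no isolated point. Let $\mcF$ consist of the weak rings $E\cong a^\vee\otimes a\otimes L_{\supp b}\one$, where $a,b\in\T^c$ and $\supp a\setminus\supp b$ meets $C$. These are non-zero, and $\one$ is among them.

Let $B$ be concentrated at $x$ and let $E$ be as above. The set $\supp a\setminus\supp b$ is open in $X^{\mathrm{con}}$, so it contains a point $y\in C$ other than $x$. Choose $c\in\T^c$ whose support contains exactly one of $x$ and $y$. Put $F=c^\vee\otimes c$ if it contains $y$, and $F=L_{\supp c}\one$ if it contains $x$. Then $F\otimes E\in\mcF$ and $F\otimes B=0$. So $B\otimes B'$ is $\mcF$-negligible for all $B'\in\T$. The hypothesis now contradicts Lemma~\ref{lem_obstruction} with $m=\one$.
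\end{proof}

\section{An example over a graded ring}

By Lemma~\ref{lem_compact} a non-zero compact object has non-empty support. In this section we show that this fails for general objects, even if all points are visible.

Fix a field $k$ and variables $x_1,y_1,x_2,y_2,\ldots$, whose degrees form a basis of a free abelian group $G$. All rings below are commutative $G$-graded $k$-algebras, and modules, ideals, primes, and localisations are homogeneous. The derived category $\D(R)$ of graded $R$-modules is rigidly-compactly generated. By \cite[Theorem~4.7]{DS} its spectrum is the space of homogeneous primes of $R$, and the support of a perfect complex is that of its cohomology. In particular the Koszul complex $\Kos(\mathbf r)$ on a finite homogeneous sequence $\mathbf r$ has support $V(\mathbf r)$, and $L_{\mcZ(\fp)}A\cong A_\fp$. So if $\fp$ is minimal over $\mathbf r$, then $\{\fp\}=V(\mathbf r)\setminus\mcZ(\fp)$ is visible and
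\begin{equation}\label{eq_koszul}
\G_\fp A=0\iff\Kos(\mathbf r)\otimes A_\fp=0.
\end{equation}

\begin{thm}\label{thm_example}
There are a $G$-graded commutative $k$-algebra $R$ and a non-zero $A\in\D(R)$ such that every point $\fp$ of $\Spc\D(R)^c$ is visible and satisfies $\G_\fp A=0$.
\end{thm}

We alternate two operations. The first multiplies by a non-zero but locally trivial class in the cohomology of the punctured plane; doing so infinitely often recalls the known non-hypercomplete sheaves \cite[Section~6.5.4]{Lur}. The second makes a given element locally invertible or nilpotent, away from a closed set where there is no support. At the end we pass to a subring, as in the classical $D+M$ construction, so that later steps create no new primes over these closed sets.

For a module $M$ on which variables $x$ and $y$ act, write
\begin{displaymath}
\check C(M)=\bigl(M[1/x]\oplus M[1/y]\longrightarrow M[1/xy]\bigr)
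\end{displaymath}
for the \v{C}ech complex in degrees $0$ and $1$. Note that $\Kos(x,y)\otimes\check C(M)$ is acyclic. The second operation is provided by the next lemma.

\begin{lem}\label{lem_step}
Let $C$ be a ring, $v\in C$ a homogeneous non-zero-divisor, and $x,y$ variables whose degrees are independent of those occurring in $C$. There are an integral extension $C'$ of $C[x,y]$ in which $xy$ is a non-zero-divisor, an ideal $J\subseteq(x,y)C'$, and a $C'$-module $M$ such that:
\begin{itemize}
\item[(1)] $C$ is a direct summand of $\check C(M)$ in $\D(C)$;
\item[(2)] if a prime $\fq$ does not contain $J$, then $v$ is invertible or nilpotent in $C'_\fq$;
\item[(3)] if a prime $\fq$ contains $J$, then either $x,y\in\fq$, or $v\in\fq$ and $v$ acts invertibly on $M_\fq$.
\end{itemize}
The formation of $C'$ commutes with tensoring over $k$ with another algebra.
\end{lem}
\begin{proof}
For $i\geq0$ put $z_i=x$ if $i$ is even and $z_i=y$ if $i$ is odd. Let $C'$ be the ring of sequences $(f;f_0,f_1,\ldots)$, with $f\in C[x,y]$ and $f_i\in(C/v^iC)[x,y]$, such that
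\begin{displaymath}
f_i\equiv f\pmod{v^i}\ \text{ for }i\gg0,\qquad f_{i+1}\equiv f_i\pmod{v^i,z_i}\ \text{ for all }i.
\end{displaymath}
It contains $C[x,y]$ diagonally, and $xy$ is a non-zero-divisor in it. Such a sequence is a root of $(T-f)\prod_{i\leq l}(T-\tilde f_i)$, where $l$ is large and $\tilde f_i\in C[x,y]$ lifts $f_i$. So $C'$ is integral over $C[x,y]$. In terms of $f$ and the differences $f_i-f$, the ring $C'$ is the kernel of a linear map between direct sums, which gives the last assertion of the lemma.

Let $N=C[1/v]/C$, the union of its submodules $N_i=v^{-i}C/C$. Let $M$ consist of the sequences $(g;g_0,g_1,\ldots)$, with $g\in C[1/v][x,y]$ and $g_i\in N_i[x,y]$, such that $g_i$ is the image of $g$ for $i\gg0$ and $g_{i+1}-g_i\in z_iN[x,y]$ for all $i$. As $v^iN_i=0$, termwise multiplication makes $M$ a $C'$-module.

For (1), consider the part of $\check C(M)$ of degree zero in both $x$ and $y$. It is a direct summand as a complex of $C$-modules. Its term in degree $1$ is the module $H$ of all sequences $(g;g_0,g_1,\ldots)$ with $g\in C[1/v]$ and $g_i\in N_i$, such that $g_i$ is the image of $g$ for $i\gg0$. Its term in degree $0$ is $H'\oplus H''$, where $H'\subseteq H$ is defined by $g_{i+1}=g_i$ for odd $i$, and $H''\subseteq H$ by $g_{i+1}=g_i$ for even $i$. The map
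\begin{displaymath}
H\longrightarrow\bigoplus_{i\geq0}N_{i+1},\qquad(g;g_0,g_1,\ldots)\longmapsto(g_{i+1}-g_i)_i
\end{displaymath}
is surjective, and its kernel is $C$ because $N_0=0$. The submodules $H'$ and $H''$ are the preimages of the sums over even and odd $i$ respectively. Hence $H'+H''=H$ and $H'\cap H''=C$, which proves (1).

Let $\fn\subseteq C'$ be the ideal of sequences with $f=0$, and set $J=(x,y)(\fn+vC')$. If $\fq$ does not contain $J$, then either $v\notin\fq$ or $\fn\not\subseteq\fq$. Each element of $\fn$ is killed by a power of $v$, so (2) follows.

For (3), suppose $J\subseteq\fq$ and that some $z\in\{x,y\}$ is not in $\fq$. Then $v\in\fq$ and $\fn\subseteq\fq$. For each $j$ with $z_j=z$, let $e_j\in C'$ be the sequence with $f=z$, with $f_i=0$ for $i\leq j$, and with $f_i=z$ for $i>j$. As $e_j-z\in\fn$ we have $e_j\notin\fq$. Consider the projection $M\to C[1/v][x,y]$. Each element of its kernel is killed by $e_j$ for large $j$. Its cokernel is killed by $z$: given $g$, choose $j$ large with $z_j=z$, and lift $zg$ to the sequence which is zero for $i\leq j$ and is the image of $zg$ for $i>j$. So the projection is an isomorphism at $\fq$, and $v$ acts invertibly on $M_\fq$.
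\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_example}]
We construct rings $k=P_0\subseteq P_1\subseteq\cdots$, together with ideals $J_n\subseteq(x_n,y_n)P_n$ and complexes $D_n\in\D(P_n)$ for $n\geq1$. At step $n$ we use the variables $x_n$ and $y_n$.
\begin{itemize}
\item If $n$ is odd, let $P_n=P_{n-1}[x_n,y_n]$ and $J_n=(x_n,y_n)$. Let $D_n$ be $\Sigma\check C(P_n)$, twisted so that $1/x_ny_n$ has degree zero.
\item If $n=2j$, apply Lemma~\ref{lem_step} to $C=P_{n-1}$ and $v=x_jy_j$. Let $P_n=C'$, $J_n=J$, and $D_n=\check C(M)$.
\end{itemize}
We must check that $x_jy_j$ is a non-zero-divisor in $P_{2j-1}$. By induction and the last assertion of the lemma, each $P_n$ is a tensor product over $k$ with one factor for each odd $d\leq n$, built by the steps $d,2d,4d,\ldots$. The element $x_jy_j$ is a non-zero-divisor in its factor after step $j$, and this factor does not change again until step $2j$. So the lemma applies.

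Set $P=\bigcup_nP_n$. Each of the rings $P_n$ and $P$ is integral over the polynomial ring on its variables, whose homogeneous primes are generated by variables. As $G$ is torsion-free, homogeneous primes are prime in the usual sense. So incomparability for integral extensions gives:
\begin{equation}\label{eq_incomparable}
\text{primes }\fq'\subseteq\fq\text{ of }P_n\text{, or of }P\text{, containing the same variables are equal.}
\end{equation}

\emph{The complex.} For each $n$ there is a split monomorphism $P_{n-1}\to D_n$ in $\D(P_{n-1})$. For even $n$ it is given by Lemma~\ref{lem_step}(1). For odd $n$ it sends $1$ to $1/x_ny_n$, and its products with $x_n$ and $y_n$ are null-homotopic. Define
\begin{displaymath}
A_0=k\quad\text{and}\quad A_n=A_{n-1}\otimes^{\mathbf L}_{P_{n-1}}D_n\in\D(P_n).
\end{displaymath}
We obtain split monomorphisms $A_{n-1}\to A_n$ in $\D(P_{n-1})$. Represent each $A_n$ by a K-projective complex of $P_n$-modules and these maps by chain maps, and let $A$ be the colimit. It is a complex of $P$-modules. Its cohomology is the colimit of the $H^*(A_n)$ along injective maps, and so is non-zero. For odd $n$ the image of $H^*(A_{n-1})$ in $H^*(A_n)$ is killed by $J_n$. Hence
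\begin{equation}\label{eq_torsion}
\text{every element of }H^*(A)\text{ is killed by some }J_n.
\end{equation}

\emph{The ring.} Put $I_0=R_0=k$, and for $n\geq1$ put
\begin{displaymath}
I_n=J_1J_2\cdots J_nP_n\quad\text{and}\quad R_n=R_{n-1}+I_{n-1}P_n.
\end{displaymath}
Then $R_n$ is a subring of $P_n$ containing $I_n$. Let $R=\bigcup_nR_n$, and regard $A$ as a non-zero object of $\D(R)$.

If $s\in I_l$ and $f\in P_{l+1}$ then $(sf)^2=s\cdot sf^2\in I_lR$. So a prime of $R$ containing $I_l$ contains $I_lP_{l+1}$, and hence $I_{l+1}$. Since $R=R_n+\sum_{l\geq n}I_lP_{l+1}$, it follows that
\begin{equation}\label{eq_frozen}
\text{a prime of }R\text{ containing }I_n\text{ is determined by its intersection with }R_n.
\end{equation}
Let $\fp$ be a prime of $R$. We show that $\fp$ is visible and $\G_\fp A=0$, distinguishing two cases.

\emph{Suppose $\fp$ contains no $I_n$.} Choose homogeneous elements $s_n\in I_n\setminus\fp$. As $s_nP_n\subseteq R$, we have $R_\fp=P_\fq$ for a prime $\fq$ of $P$ lying over $\fp$. This prime contains no $J_n$, since $s_n\in J_n$. For each $j$, one of $x_j$ and $y_j$ is invertible in $P_\fq$ because $J_j\subseteq(x_j,y_j)P_j$. Their product is invertible or nilpotent, by Lemma~\ref{lem_step}(2) at step $2j$. So every variable is invertible or nilpotent in $P_\fq$. By \eqref{eq_incomparable} the prime $\fq$ is minimal, and hence so is $\fp$. Thus $\fp$ is visible and $\G_\fp A\cong A_\fp$, which is zero by \eqref{eq_torsion}.

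\emph{Suppose $\fp$ contains some $I_n$.} Take $n\geq1$ least with this property, and choose a homogeneous $s\in I_{n-1}\setminus\fp$. Then $sP_n\subseteq R_n$, so $R_n[1/s]=P_n[1/s]$ and $\fp\cap R_n$ corresponds to a prime $\fq$ of $P_n$ not containing $s$. Since $sJ_n\subseteq I_n$ we have $J_n\subseteq\fq$. Let $\mathbf u$ list those of $x_1,y_1,\ldots,x_n,y_n$ which lie in $\fq$, and let $\mathbf r=s\mathbf u$. This is a sequence in $\fp\cap R_n$.

Let $\fp'\subseteq\fp$ be a prime containing $\mathbf r$. The corresponding prime $\fq'\subseteq\fq$ of $P_n$ contains $\mathbf u$, so it equals $\fq$ by \eqref{eq_incomparable}. Hence $\fp'\cap R_n=\fp\cap R_n$, and $\fp'=\fp$ by \eqref{eq_frozen}. So $\fp$ is minimal over $\mathbf r$ and is therefore visible.

Since $J_n\subseteq\fq$, either $\mathbf u$ includes both $x_n$ and $y_n$, or $n=2j$ and the second alternative of Lemma~\ref{lem_step}(3) holds. In the latter case $\mathbf u$ includes $x_j$ or $y_j$, and both of these act invertibly on $(D_n)_\fq$. Either way $\Kos(\mathbf u)\otimes_{P_n}(D_n)_\fq$ is acyclic. By the definition of the $A_l$, the complex $\Kos(\mathbf u)\otimes_{P_n}(A_l)_\fq$ is then acyclic for all $l\geq n$, and hence so is $\Kos(\mathbf u)\otimes_{P_n}A_\fq$. Now $(P_n)_\fq=(R_n)_{\fp\cap R_n}$, so $A_\fp$ is a localisation of $A_\fq$, and $s$ acts invertibly on both. Thus $\Kos(\mathbf r)\otimes A_\fp$ is acyclic, and $\G_\fp A=0$ by \eqref{eq_koszul}.
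\end{proof}

\begin{rem}
If points are not required to be visible there is a simpler, ungraded, example. Perform only the odd steps and forget the grading, to get a non-zero complex $A$ over a polynomial ring in countably many variables. We have $\Kos(x_n,y_n)\otimes A=0$ for every odd $n$, and by \eqref{eq_torsion} we have $A_\fp=0$ at each prime containing no pair $x_n,y_n$. Hence $\supp A=\varnothing$, so the support of \cite{San} does not detect vanishing over this ring. We do not know whether the ring in Theorem~\ref{thm_example} can be taken to be ungraded.
\end{rem}

\begin{rem}
The object of Theorem~\ref{thm_example} has scattered support but is not built from its local pieces. So Theorems~\ref{thm_main} and~\ref{thm_action} do not extend to non-compact $m$. For the same reason, the assumption that supports detect vanishing cannot be removed from Bellumat's local-to-global principle for objects with weakly scattered support \cite[Theorem~3.4]{Bel}.
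\end{rem}

\end{document}
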